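# Corrections to scaling in the random walk model of avalanches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the size of an avalanche whose front is a random walk with general integer steps, absorbed at zero and reflected at height $h$. The probability of size $n$ is expanded in powers of $n^{-1/3}$, starting from the $4/3$ law, to every order allowed by the tail of the step distribution. The expansion is uniform in $n$ and $h$, and the exponent of its error term is optimal. We calculate the scaling function, its first correction and the rate of the eventual exponential decay.

## 1 Introduction

Slowly driven systems such as sandpiles and geological faults relax in bursts whose sizes follow power laws [1]. The power law is seen only in a window, limited below by lattice effects and above by the size of the system. To read off an exponent one needs to know the deviations at both ends.

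Jonsson and Wheater [2] modelled an avalanche front by a Bernoulli walk, and its size by the area $A$ swept out before the walk returns to zero. Using a scaling hypothesis they found $\Pr(A=n)\sim n^{-4/3}$. They showed that a reflecting barrier at height $h$ turns this into an exponential decay, and they expected both features to be universal. The same exponent occurs in directed sandpiles [3, 4].

Without a barrier the leading behaviour is now well understood. The area distribution for Brownian motion is known exactly [5], and for solvable lattice paths the generating function has a rigorous Airy scaling form [6, 7]. The $n^{-1/3}$ law for $\Pr(A>n)$ holds for all centred walks of finite variance [8, 9]. The closest work to ours is that of Denisov, Kolb and Wachtel [10], who proved a local limit theorem for the area of an excursion of given duration, and of Carmona and Pétrélis [11], who built on it to treat excursions of given area. These results concern the leading order. Expansions to higher orders exist for the duration [12]. With a barrier, exact generating functions are known for Dyck paths [13].

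In this paper we prove, for general steps, an expansion
$$
\Pr(A=n)\simeq n^{-4/3}\Phi_1(n/h^3)+n^{-5/3}\Phi_2(n/h^3)+\cdots
$$
with a sharp error bound that is uniform in $n$ and $h$. We also find the probability with a small *relative* error for all large $n$ and $h$, however far out in the exponential tail. As far as we know, the expansion is new even for $h=\infty$.

We use the boundary layer method of Vishik and Lyusternik [14], applied to random walks by Korolyuk [15]. The interpretation of the first correction as a shift of the boundaries by mean overshoots is due, in other problems, to Siegmund [16]. To obtain individual probabilities we combine these ideas with bounds on a complex transfer matrix that are uniform in $h$.

## 2 The model

Let $X,X_1,X_2,\ldots$ be independent, identically distributed integer steps with mean zero and variance $\sigma^2>0$, and put $S_k=X_1+\cdots+X_k$. We assume that the values of $X$ generate $\mathbb Z$, that the greatest common divisor $d$ of their differences is $1$ or $2$, and that
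$$
\Pr(|X|>y)=O(y^{-p}) \tag{1}
$$
for a non-integer $p>2$. We write $r=\lfloor p\rfloor$ and $m_j=EX^j$.

The front starts at a fixed height $Y_0=x_0\ge1$. It moves by $Y_{k+1}=Y_k+X_{k+1}$ unless this exceeds $h$, in which case $Y_{k+1}=h-\rho$ for a fixed integer $\rho\ge0$. The avalanche stops at the first time $T$ with $Y_T\le0$. Its size and size distribution are
$$
A=\sum_{k<T}Y_k,\qquad P_h(n)=\Pr(A=n).
$$
The model of [2] has $X=\pm1$ and $x_0=\rho=1$. Positive constants $c,C,h_0$ may change from line to line but never depend on $n$ or $h$.

Let $V(x)=x-E_xY_T$, calculated for $h=\infty$, with $V=0$ on $x\le0$. Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_{-2/3}$, and define
$$
\mu_k=\frac{9\sigma^2j_k^2}{8},\qquad
R_k=\frac{3\sigma^2(j_k/2)^{2/3}}{2\,\Gamma(4/3)^2J_{1/3}(j_k)^2},\qquad
\Phi(\xi)=\xi^{4/3}\sum_{k\ge1}R_ke^{-\mu_k\xi}. \tag{2}
$$

Our main result is that there are bounded continuous functions $\Phi_k$ on $[0,\infty)$, with $\Phi_1=V(x_0)\Phi$, such that
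$$
P_h(n)=\sum_{k=1}^{r-1}n^{-1-k/3}\Phi_k(n/h^3)+O\!\left(n^{-(p+2)/3}e^{-cn/h^3}\right) \tag{3}
$$
for all $n\ge1$ and $h_0\le h\le\infty$. If all moments of $X$ are finite, this is a complete asymptotic series. We have $\Phi_k(0)=0$ when $3$ divides $k$, so no integer power of $n$ occurs without a barrier. For each $p$ there is a walk satisfying (1) for which the $O$ in (3) cannot be replaced by $o$.

For finite $h\ge h_0$ and $n\ge h^3$ we shall prove that
$$
P_h(n)=C_he^{-\lambda_hn}\left(1+O(e^{-cn/h^3})\right). \tag{4}
$$
Here $h^3\lambda_h$ and $h^4C_h$ are polynomials in $1/h$ up to errors $O(h^{2-p})$, with constant terms $\mu_1$ and $V(x_0)R_1$. The two regimes are joined by
$$
P_h(n)=V(x_0)\,n^{-4/3}\,\Phi(\lambda_hn/\mu_1)\left(1+O(n^{-p_*/3}+h^{-p_*})\right), \tag{5}
$$
where $p_*=\min(1,p-2)$. This holds for all $n\ge1$ and $h\ge h_0$.

We use the following standard facts [17, 18], which apply equally to $-X$.

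* The walk started at $x$ and killed on leaving $[1,\infty)$ visits $y$ at most $C\min(x,y)$ times on average.
* Started at $x\in[1,N]$, it leaves this interval upwards with probability between $cx/N$ and $Cx/N$.
* For $0<a<p$ we have $E\max_{k\le N}|S_k|^a\le CN^{a/2}$, by the Marcinkiewicz–Zygmund and Doob inequalities.
* Let $H_+$ and $-H_-$ be the first positive and first negative values of $S_k$, and let $\varphi(\theta)=Ee^{i\theta X}$. Then $1-\varphi$ is a positive multiple of $(1-Ee^{i\theta H_+})(1-Ee^{-i\theta H_-})$.

The first fact and (1) give $\Pr(H_\pm>y)=O(y^{1-p})$.

Put $Mf(x)=Ef(x+X)$ and $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$. For $f$ with bounded $\Delta f$, summing by parts twice gives
$$
(1-M)f(x)=-\frac{\sigma^2}{2}\sum_yq(y)\Delta f(x+y). \tag{6}
$$
Here $q$ is the probability distribution equal to $2\sigma^{-2}E(X-y)_+$ for $y\ge0$ and to $2\sigma^{-2}E(y-X)_+$ for $y<0$. The fourth fact says that, for $|z|=1$,
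$$
\sum_yq(y)z^y=Q_+(z)Q_-(1/z),\qquad Q_\pm(z)=\sum_{j\ge0}\frac{\Pr(H_\pm>j)}{EH_\pm}z^j. \tag{7}
$$
The $Q_\pm$ have no zeros in the closed unit disc, since $\varphi=1$ only on $2\pi\mathbb Z$. The weighted Wiener lemma [19] states that the reciprocal of a nonvanishing Fourier series with coefficients $O(|j|^{-a})$, $a>1$, has coefficients with the same decay. Thus the Taylor coefficients of $1/Q_\pm$ are $O(j^{1-p})$.

## 3 Bounds on the transfer matrix

We take $h$ finite and large. Call a function $f$ on $\mathbb Z$ *admissible* if it is constant on $x\le0$ and equals $f(h-\rho)$ on $x>h$. Define
$$
Lf(x)=e^{sx}f(x)-Mf(x),\qquad 1\le x\le h.
$$
The generating function $u(x)=E_xe^{-sA}$ is the admissible solution of $Lu=0$ with $u(0)=1$. On admissible functions with $f(0)=0$, the operator $M$ acts as a substochastic $h\times h$ matrix $M_h$. The transfer matrix is $U=e^{-sx}M_h$.

We write $t=\operatorname{Im}s$ and introduce the length
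$$
\ell=(|s|+h^{-3})^{-1/3}.
$$
Let $\mathcal S$ be the rectangle $|\operatorname{Re}s|\le\mu_2h^{-3}$, $|t|\le\pi$, with discs of radius $\varepsilon h^{-3}$ about the points $-\mu_kh^{-3}$ removed. Here $\varepsilon$ is small and fixed. Put $\nu=\lfloor(p+2)/3\rfloor+1$, so that $(p+2)/3<\nu<p$.

We shall show that $L$ is invertible on $\mathcal S$ and satisfies two bounds. First, let $|t|\le1$ and $0\le a<p$. If $f$ is admissible, $f(0)=0$ and $|Lf(x)|\le(1+x/\ell)^a$, then
$$
|f(x)|\le C\ell^2(1+x/\ell)^a,\qquad |f(x_0)|\le C\ell. \tag{8}
$$
Second, for $1\le|t|\le\pi$,
$$
|\partial_s^ju(x_0)|\le C,\qquad 0\le j\le\nu. \tag{9}
$$

We begin with the cancellation caused by the phase. Let $\|t\|$ be the distance from $t$ to $(2\pi/d)\mathbb Z$. The norm of a matrix row will mean the sum of the moduli of its entries. We claim that, for $s=it$,
$$
\text{every row of }U^N\text{ has norm}\le1-c\quad\text{for some }N\le C\min(h^2,\|t\|^{-2/3}). \tag{10}
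$$

To see this, consider the kernel without boundaries,
$$
\psi(y)=E\big[e^{-it\sum_{j<N}S_j};\,S_N=y\big].
$$
Its Fourier transform is $\prod_{j=0}^{N-1}\varphi(\theta-jt)$, and $|\varphi(\theta)|\le e^{-c\|\theta\|^2}$. Pairing indices that differ by $\min(\lfloor N/2\rfloor,\lfloor\pi/(d\|t\|)\rfloor)$ and using the triangle inequality gives
$$
\sum_{j<N}\|\theta-jt\|^2\ge c\min(N,N^3\|t\|^2).
$$
Take $N=\lceil K\|t\|^{-2/3}\rceil$. Parseval's identity and Hölder's inequality give
$$
\sum_y|\psi(y)|^2\le e^{-cK}\int_{-\pi}^{\pi}|\varphi|^N\frac{d\theta}{2\pi}\le Ce^{-cK}N^{-1/2}.
$$
The event $\max_{k\le N}|S_k|\ge4\sigma\sqrt N$ has probability at most $1/16$. By the Schwarz inequality, $\sum|\psi|\le1/8$ for large $K$. Hence row $x$ of $U^N$ has norm at most $1/4$ if $x$ is further than $4\sigma\sqrt N$ from both boundaries.

Now $Y_k\le x+S_k$, and $\Pr(S_N\le-5\sigma\sqrt N)\ge c$. A walk from $x\le4\sigma\sqrt N$ is therefore killed with probability at least $c$, so every row with $x<h-4\sigma\sqrt N$ has norm at most $1-c$. From any starting point, with probability at least $c$, the walk is killed or is at such an $x$ at time $N$. Thus all rows of $U^{2N}$ have norm at most $1-c^2$. Finally, in $Ch^2$ steps the walk is killed with probability at least $c$. This proves (10).

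Next we turn cancellation into a weighted bound. For $s\in\mathcal S$, the real part of $s$ changes the weight of an $N$-step path by a factor between $e^{\pm\mu_2N/h^2}$. This is harmless when $N/h^2$ is small, as it will be in both applications.

Suppose that for each $x$ there is an $N=N(x)$ such that row $x$ of $U^N$, or of $(1+U^N)/2$, has norm at most $1-c$. Let $\omega>0$ satisfy
$$
E_x\max_{k\le N,\;k<T}\big(\omega(Y_k)/\omega(x)-1\big)_+\le c/4. \tag{11}
$$
If $f=Uf+g$, then $f=U^Nf+\sum_{k<N}U^kg$. In the second case we average this with the identity $f=f$. By (11) the relevant row still has norm at most $1-c/2$ after weighting by $\omega(y)/\omega(x)$. Therefore
$$
\sup_x\frac{|f(x)|}{\omega(x)}\le C\sup_x\frac1{\omega(x)}\sum_{k<N(x)}M_h^k|g|(x). \tag{12}
$$
To check (11) we use the bound $|Y_k-x|\le D=\rho+2\max_{j\le N}|S_j|$, which follows by considering the last reflection.

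Let $Kh^{-3}\le|t|\le1$ with $K$ large. Then (10) holds with $N\le C\ell^2$. The weight $\omega=(K'+x/\ell)^a$ satisfies (11) for large $K'$, since the moments of $D/\ell$ of order below $p$ are bounded. So (12) gives the first bound in (8).

For $|t|\le Kh^{-3}$ we have $\ell\ge ch$, and we compare with the continuum. Let $G=(1-M_h)^{-1}$. We first note that
$$
G(x,y)\le G(y,y)\le Cy. \tag{13}
$$
Indeed, a walk from $y$ visits $y$ at most $Cy$ times on average before being reflected, and it is reflected with probability at most $Cy/h$. It then makes on average at most $Ch$ fresh starts from $h-\rho$, each contributing at most $C$ visits.

Let $|f|\le1$ on $[1,h]$, with $f=0$ elsewhere, and solve $\sum_yq(y)\tilde f(x+y)=f(x)$. The convolution inverse of $q$ is summable with sum $1$. Hence the sum of $\tilde f-f$ over any subinterval of $[1,h]$ is $o(h)$, uniformly in $f$. Define $Z$ by
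$$
-\tfrac12\sigma^2\Delta Z=\tilde f,\qquad Z(0)=0,\qquad Z(h+1)=Z(h).
$$
Then $(1-M)Z=f$ by (6). Making $Z$ admissible changes $(1-M)Z(x)$ by $O(hx^{1-p}+(h+1-x)^{2-p})$. By (13), $G$ applied to this change is $o(h^2)$. Thus, uniformly in $x$ and $f$,
$$
Gf(x)=\frac2{\sigma^2}\sum_{y=1}^h\min(x,y)f(y)+o(h^2).
$$

Identify vectors with step functions on $(0,1]$, and extend matrices to $L^\infty$ by averaging over cells. With $z=sh^3$, the operator $GL=1+G(e^{sx}-1)$ converges in norm, locally uniformly in $z$, to $1+z\mathcal K$, where
$$
\mathcal Kf(\xi)=\frac2{\sigma^2}\int_0^1\min(\xi,\eta)\,\eta f(\eta)\,d\eta.
$$
A null vector of the limit solves $\sigma^2f''=2z\xi f$ with $f(0)=f'(1)=0$. This forces $z=-\mu_k$ and $f\propto\sqrt\xi\,J_{1/3}(j_k\xi^{3/2})$. Away from these points $\|L^{-1}\|\le Ch^2$, which completes the first bound in (8).

The operator $\mathcal K$ is compact and symmetric for the weight $\xi\,d\xi$, so each $-\mu_k$ has multiplicity one. By the operator form of Rouché's theorem [20], the total multiplicity inside a contour is unchanged by analytic perturbations that are small on it. Hence $L^{-1}$ has exactly one pole in the removed disc about $-\mu_1h^{-3}$. It is simple, and real by conjugation symmetry. We call it $-\lambda_h$.

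For the second bound in (8) we may assume $\ell\ge x_0$. The first bound gives $|(1-M)f|\le C$ on $[1,\ell]$. The walk from $x_0$ spends mean time at most $C\ell$ there and leaves upwards with probability at most $C/\ell$. Exits by a step larger than $\ell$ contribute at most $C\ell\,E[(X/\ell)^a;X>\ell]\le C\ell^{1-p}$ to the mean of $(1+Y/\ell)^a$. Optional stopping gives $|f(x_0)|\le C\ell$.

It remains to prove (9). We need a row bound with $N(x)\le Cx^{2/3}$. If $x\|t\|\ge c_1$, for a small constant $c_1$, it is supplied by (10).

Otherwise $d=2$, all steps are odd and $t$ is close to $\pm\pi$. Fix a closed path of positive probability whose length $N$ is twice an odd number. Rotate its steps so that it never rises above its starting point. Started from $x$, this path is either killed or returns to $x$ with an odd area of at most $Nx$. In the latter case its phase is close to $-1$. In both cases row $x$ of $(1+U^N)/2$ has norm at most $1-c$.

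The weight $\omega=(K'+x)^a$ now satisfies (11) for $-2p/3<a<p$ and large $K'$. Indeed,
$$
E\big(D/(K'+x)\big)^{p'}\le C(K'+x)^{-2p'/3},\qquad 0<p'<p.
$$
This settles $a\ge0$. For $a<0$ it also shows that the event $D>(K'+x)/2$, on which the ratio of weights is at most $((K'+x)/K')^{|a|}$, contributes at most $CK'^{-2p'/3}$ if $|a|<2p'/3$.

For $u$ itself, the sum in (12) is at most $C\Pr(D\ge x)\le Cx^{-2\nu/3}$. Each differentiation of $Lu=0$ costs a factor $x$, and each use of (12) a factor $x^{2/3}$. By induction,
$$
|\partial_s^ju(x)|\le Cx^{(5j-2\nu)/3},\qquad j\le\nu.
$$
All the exponents lie in $[-2\nu/3,\nu]$ and so are allowed. This proves (9).

## 4 The generating function

We now construct functions $v_k(s,h)$ such that, for $s\in\mathcal S$ with $|t|\le1$,
$$
\Big|\partial_s^j\Big(u(x_0)-1-\sum_{k=1}^{r-1}v_k\Big)\Big|\le C\ell^{1-p+3j},\qquad 0\le j\le\nu. \tag{14}
$$
They come from an approximate solution of $Lu=0$, made of smooth functions and of layers at the two boundaries.

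Treat $h$ as a real variable. A *profile of order $k$* is a function $F(x,s,h)$ that is smooth on $0\le x\le h$, is analytic in $s$ away from the points $-\mu_ih^{-3}$, and satisfies
$$
F(\lambda x,\lambda^{-3}s,\lambda h)=\lambda^{-k}F(x,s,h),\qquad |\partial_x^jF|\le C\ell^{-k-j}e^{-cx/\ell}. \tag{15}
$$
The bound is required on each region where the distance of $sh^3$ from the $-\mu_i$ is at least $\varepsilon'(1+|s|h^3)$, with constants depending on $j$ and $\varepsilon'$. One such region contains $\mathcal S$.

An *amplitude of order $k$* is a function $\alpha(s,h)$ with the same analyticity and homogeneity, bounded by $C\ell^{-k}$. Amplitudes attached to the upper boundary must be bounded by $C\ell^{-k}e^{-ch/\ell}$.

Profiles are produced by the problem
$$
sxF-\tfrac12\sigma^2F''=g,\qquad F(0)=\alpha,\qquad F'(h)=\beta. \tag{16}
$$
If $g$ is a profile of order $k+2$, $\alpha$ an amplitude of order $k$ and $\beta$ an upper amplitude of order $k+1$, then $F$ is a profile of order $k$.

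To check the bound, rescale to $\ell=1$. For bounded $h$ it follows by compactness. For large $h$, put $\tau=(2s/\sigma^2)^{1/3}$ and $\Theta(x)=\frac23\operatorname{Re}(\tau x)^{3/2}$. Here $|\arg\tau|$ stays away from $\pi/3$. The solutions of the homogeneous equation with $f_-(0)=0$ and $f_+'(h)=0$ are
$$
f_-=\operatorname{Bi}(\tau x)-\sqrt3\operatorname{Ai}(\tau x),\qquad
f_+=\operatorname{Ai}(\tau x)-\frac{\operatorname{Ai}'(\tau h)}{\operatorname{Bi}'(\tau h)}\operatorname{Bi}(\tau x).
$$
The Airy asymptotics give $|f_\pm|\le Ce^{\mp\Theta}$, $|f_+(0)|\ge c$ and $|f_-'(h)|\ge ce^{\Theta(h)}$. The Green function is therefore $O(e^{-c|x-y|^{3/2}})$, and $F=O(e^{-cx})$. Derivatives are bounded using (16).

For the layers, let $1\le k\le r$. Let $\mathcal B_k$ be the class of functions on $\mathbb Z$ that are constant on $x\le0$ and whose $i$th differences are $O(x^{k+2-p-i})$ for $i=0,1,2$. We claim that
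$$
(1-M)b=g\ \text{ on }x\ge1\quad\text{has a solution }b\in\mathcal B_k\text{ whenever }g=O(x^{k-p}). \tag{17}
$$
Let $\mathcal Tf(x)=f(x+1)$. Put $\tilde g=Q_+(\mathcal T)^{-1}g$ on $x\ge1$ and $\tilde g=0$ elsewhere. Define $b=0$ on $x\le0$ and
$$
\Delta b=-2\sigma^{-2}Q_-(\mathcal T^{-1})^{-1}\tilde g.
$$
By (6) and (7) this solves the equation, and $\Delta b=O(x^{k-p})$.

By Wald's identity, $V$ is $EH_-$ times the renewal function of $H_-$, so $\sum_x\Delta V(x)z^x=1/Q_-(z)$. Thus $(1-M)V=0$ on $x\ge1$, $\Delta V=O(x^{1-p})$, and the slope of $V$ tends to $1$. Now sum $\Delta b$ twice. If $k+1<p$, subtract a multiple of $V$ to remove the limiting slope. If $k+2<p$, also subtract the limiting value. No logarithms arise because $p$ is not an integer, and (17) follows.

At the upper boundary we use the coordinate $y=h+1-x$, and write $M^*,V^*$ for the objects belonging to $-X$. For $1\le j\le r$ define
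$$
g_j(x)=E[(x+X)^j;\,X\le-x],\qquad g_j^*(y)=E[(X+1-y)^j-(-\rho)^j;\,X\ge y].
$$
These are $O(x^{j-p})$ and $O(y^{j-p})$.

An upper layer is admissible only if $b(0)=b(\rho+1)$. Let $\iota(y)=y$ for $y\ge1$ and $\iota(y)=\rho+1$ otherwise. Up to an additive constant, $b^*=V^*-\iota$ lies in $\mathcal B_1$, and
$$
(1-M^*)b^*=g_1^*,\qquad b^*(\rho+1)-b^*(0)=V^*(\rho+1)>0.
$$
Adding a multiple of $b^*$ to the solution in (17), we obtain for each $g=O(y^{k-p})$ a number $\beta(g)$ and a function $b\in\mathcal B_k$ with
$$
(1-M^*)b=g+\beta(g)g_1^*,\qquad b(0)=b(\rho+1). \tag{18}
$$

We next apply $L$ to these objects. Fix $s_0$ with $\ell_0=\ell(s_0)$ large, and let $s$ range over a disc of radius $c\ell_0^{-3}$ about $s_0$. A *boundary source of order $k\le r$* is an amplitude of order $k$ times a fixed function that is $O(x^{k-p})$, or an upper amplitude times one that is $O(y^{k-p})$.

Given a profile $F$ of order $k$, let $\bar F$ be its admissible extension. Then, uniformly for $1\le x\le h$,
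$$
L\bar F=(e^{sx}-1)F-\sum_{j=2}^r\frac{m_j}{j!}F^{(j)}
+\sum_{j=1}^r\frac{F^{(j)}(0)g_j(x)+F^{(j)}(h)g_j^*(y)}{j!}+O(\ell^{-k-p}). \tag{19}
$$
To see this, first extend $F$ beyond both ends by its Taylor polynomials of degree $r$. Taylor's formula for this extension has mean remainder at most
$$
C\ell^{-k}E\min(|X/\ell|^r,|X/\ell|^{r+1})=O(\ell^{-k-p}).
$$
The difference between the two extensions gives the last sum. Expanding the exponential in (19) produces profiles $(sx)^iF/i!$ of order $k+2i$. This expansion can be truncated, since $e^{|s|x}$ is dominated by the decay in (15).

Let $\chi$ be smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. A *layer of order $k$* is $\alpha\,b(x)\chi(x/\ell_0)$, with $\alpha$ an amplitude of order $k$ and $b\in\mathcal B_k$, or the analogous function of $y$ with $b$ as in (18). Layers are admissible. The second differences of $b(1-\chi)$ are $O(\ell^{k-p})$ everywhere, so (6) gives
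$$
L(\alpha b\chi)=\alpha(1-M)b+(e^{sx}-1)\alpha b\chi+O(\ell^{-p}), \tag{20}
$$
with $M^*$ for an upper layer.

Expand the exponential in (20), writing $sx=sh+s(1-y)$ at the upper boundary. Each term is an amplitude of some order $j\ge k+2$, times $\chi$, times a function that is $O(x^{j-p})$ or $O(y^{j-p})$. If $j>r$, the term is $O(\ell^{-p})$, and so is the remainder of the expansion. If $j\le r$, we can drop $\chi$ at a cost $O(\ell^{-p})$ and obtain a boundary source of order $j$.

We now build the approximate solution $w$ in stages $k=0,\ldots,r$, starting from $w=0$. Before stage $k$, the difference $w(0)-1$ is an amplitude of order $k$. Also, up to $O(\ell^{-p})$, the function $Lw$ is a finite sum of profiles of order at least $k+2$ and boundary sources of order at least $k+1$. Stage $k$ has two steps.

1. Add $\bar F_k$, where $F_k$ solves (16). Choose $g$ to cancel the profiles of order $k+2$, and take $F_k(0)=1-w(0)$. If the upper sources of order $k+1$ are $\alpha_ig^{(i)}$, take $F_k'(h)=\sum_i\alpha_i\beta(g^{(i)})$.
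2. By (19), the upper sources of order $k+1$ now have the form of the right side of (18). Cancel them, and the lower sources of that order, with layers of order $k+1$.

Equations (19) and (20) show that the hypothesis holds for $k+1$. At stage $r$ no layers are needed, so we end with
$$
w(0)=1,\qquad Lw=O(\ell^{-p}).
$$
Taylor expansion of the $F_k$ at zero gives $w(x_0)=1+\sum_{k<r}v_k+O(\ell^{-r})$. Here $v_k$, $k\ge1$, is an amplitude of order $k$ that does not depend on $s_0$.

Both error terms are analytic in the disc, so each derivative at $s_0$ costs a factor $C\ell^3$. The difference $f=u-w$ vanishes at $0$ and satisfies
$$
L\,\partial_s^jf=-\partial_s^j(Lw)-\sum_{i<j}\binom ji x^{j-i}e^{sx}\partial_s^if.
$$
Induction with the first bound in (8) gives $|\partial_s^jf|\le C\ell^{2-p+3j}(1+x/\ell)^j$ for $j\le\nu$. The second bound then gives (14). If $\ell_0$ is bounded, the same argument applies with $w$ the indicator of $x\le0$.

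For fixed $s$ off the negative axis, the upper amplitudes vanish as $h\to\infty$, and $f_+\to\operatorname{Ai}(\tau x)$. By induction and dominated convergence, each $F_k$ converges with its derivatives to the profile constructed without a barrier. By homogeneity,
$$
v_k(s,h)\to a_ks^{k/3} \tag{21}
$$
for some constants $a_k$.

Let us calculate the first two terms. Solving (16) with $F_0(0)=1$ and $F_0'(h)=0$ gives
$$
W=F_0'(0)=-\Big(\frac{6s}{\sigma^2}\Big)^{1/3}\frac{\Gamma(2/3)}{\Gamma(1/3)}\,\frac{I_{2/3}(\zeta)}{I_{-2/3}(\zeta)},\qquad \zeta^2=\frac{8sh^3}{9\sigma^2}. \tag{22}
$$
Since $(1-M)x_+=g_1$, the layer that cancels $g_1$ is $V-x_+$ up to a constant, and the next profile restores that constant. Since also $F_0''(0)=0$, we get $v_1=V(x_0)W$ and $v_2=V(x_0)F_1'(0)$.

For $v_2$ assume $p>3$. Let $J$ be the first positive value of $S_k-\rho$, and put
$$
\delta_\pm=\frac{EH_\pm(H_\pm-1)}{2EH_\pm},\quad
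\delta=\frac{\delta_++\delta_-}2,\quad
\kappa=\frac{m_3}{3\sigma^2},\quad
\delta^*=\frac{EJ^2-\rho^2}{2(EJ+\rho)}.
$$
Applying (6) to $x^3$ and using (7) gives $\kappa=\delta_+-\delta_-$. Since $V(x)-x\to Q_-'(1)=\delta_-$, we have $F_1(0)=\delta_-W$. Functions in $\mathcal B_2$ grow sublinearly, so we may apply optional stopping to (18), starting from $y=\rho+1$. This gives $\beta(g_2^*)=-2\delta^*$, and hence $F_1'(h)=-\delta^*F_0''(h)$.

The equation for $F_1$ is $F_1''-\tau^3xF_1=-\kappa F_0'''$. A particular solution is $-\kappa(\tau^3x^2F_0/4+F_0'/2)$. The remaining part of $F_1$ solves the homogeneous equation, and equating its Wronskian with $F_0$ at $0$ and at $h$ gives
$$
F_1'(0)=\delta W^2+(\kappa-\delta^*)\tau^3hF_0(h)^2.
$$
The same argument applied to $\partial_hF_0$ gives $\partial_hW=-\tau^3hF_0(h)^2$. Therefore
$$
v_1=V(x_0)W,\qquad v_2=V(x_0)\left[\delta W^2+(\delta^*-\kappa)\,\partial_hW\right]. \tag{23}
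$$

## 5 Power law behaviour

Let $0<\gamma<\mu_2$ with $\gamma\ne\mu_1$, and put $s=-\gamma h^{-3}+it$. We claim that
$$
\frac1{2\pi}\int_{-\pi}^\pi e^{sn}u(x_0)\,dt
=\sum_{k=1}^{r-1}\frac1{2\pi i}\int_{\mathcal C}e^{sn}v_k\,ds
+O\!\left(n^{-(p+2)/3}e^{-\gamma n/h^3}\right). \tag{24}
$$
The contour $\mathcal C$ is oriented upwards and consists of the two rays from $-\gamma h^{-3}$ in the directions $e^{\pm3\pi i/4}$.

Take out the factor $e^{-\gamma n/h^3}$, and insert a smooth cutoff supported in $|t|<1$ and equal to $1$ near $0$. The omitted part of $u$ is periodic and has $\nu$ bounded derivatives, by (9) and (14). It contributes $O(n^{-\nu})$, and so does the term $1$ in (14).

The $j$th derivative of the remainder in (14) is $O((|t|+h^{-3})^{(p-1)/3-j})$. If $n\ge h^3$, we integrate by parts $\nu$ times. If $n<h^3$, we first separate the range $|t|\lesssim1/n$ smoothly and bound it directly. Since $\nu>(p+2)/3$, both cases give $O(n^{-(p+2)/3})$.

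In the term containing $v_k$ we also integrate by parts $\nu$ times. As $\partial_s^\nu v_k=O(|t|^{k/3-\nu})$ is integrable at infinity, the cutoff can be removed at a cost $O(n^{-\nu})$. Bending the line into $\mathcal C$ and undoing the integrations by parts proves (24).

For $\gamma<\mu_1$ no pole of $u$ lies between the line of integration and the imaginary axis, so the left side of (24) is $P_h(n)$. By homogeneity we obtain (3) for finite $h$, with
$$
\Phi_k(\xi)=\frac1{2\pi i}\int e^zv_k(z,\xi^{-1/3})\,dz. \tag{25}
$$
The contour can be taken to be a fixed one surrounding the negative axis. Using $\mathcal C$ instead shows that $\Phi_k$ decays exponentially. By (21) and dominated convergence,
$$
\Phi_k(\xi)\to\frac{a_k}{\Gamma(-k/3)}\qquad(\xi\to0),
$$
which vanishes when $3$ divides $k$. Since $P_h(n)=P_\infty(n)$ for $h>n+\rho$, Eq. (3) also holds for $h=\infty$.

By Green's identity, the residue of $W$ at $-\mu_kh^{-3}$ is $\sigma^2/(2\int_0^hxf^2dx)$, where $f$ is the eigenfunction with $f'(0)=1$. Lommel's integral evaluates this as $R_kh^{-4}$. The Bessel ratio in (22) is bounded on large circles passing midway between the poles. Summing residues in (25) therefore gives $\Phi_1=V(x_0)\Phi$.

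Equations (23) and (25) determine $\Phi_2$. Without a barrier, and for $p>5$, the result is
$$
P_\infty(n)=\frac{V(x_0)}{\Gamma(1/3)}\Big(\frac2{9\sigma^2}\Big)^{1/3}n^{-4/3}
\left[1-2\delta\,\frac{\Gamma(2/3)^2}{\Gamma(1/3)^2}\Big(\frac6{\sigma^2n}\Big)^{1/3}+O(n^{-1})\right]. \tag{26}
$$
The correction of order $n^{-1/3}$ is negative unless $|X|\le1$, in which case it vanishes. For the Bernoulli walk,
$$
P_\infty(n)=\frac{(2/9)^{1/3}}{\Gamma(1/3)}\,n^{-4/3}+O(n^{-7/3}).
$$

We now show that the error in (3) is optimal. Choose integers $y_i$ with $y_1$ large and $y_{i+1}/y_i\to\infty$. Let $\Pr(X=y_i)=y_i^{-p}$, and place the remaining mass on $-1$ and $0$ so that $EX=0$. Then (1) holds. Take $h=\infty$, $x_0=1$ and $s=i\ell^{-3}$.

Here all the $g_j$ vanish, so there are no layers. We have $F_0(x)=F(x/\ell)$, where $F(\xi)=\operatorname{Ai}((2i/\sigma^2)^{1/3}\xi)/\operatorname{Ai}(0)$. Put
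$$
\Psi(\xi,\eta)=F(\xi+\eta)-\sum_{j=0}^rF^{(j)}(\xi)\frac{\eta^j}{j!}.
$$
The construction gives $Lw=-E\Psi(x/\ell,X/\ell)+o(\ell^{-p})$. Fix $\eta>0$ and let $\ell=y_i/\eta$. Since $r<p<r+1$ and the $y_i$ are widely spaced, all values of $X$ other than $y_i$ contribute $o(\ell^{-p})$. Hence
$$
Lw=-(\eta\ell)^{-p}\Psi(x/\ell,\eta)+o(\ell^{-p}).
$$

Let $f$ be the decaying solution of $i\xi f-\frac12\sigma^2f''=\Psi(\xi,\eta)$ with $f(0)=0$. Adding $\eta^{-p}\ell^{2-p}f(x/\ell)$ to $w$ makes $Lw=o(\ell^{-p})$. The derivation of (8) from (10) applies unchanged to bounded functions when $h=\infty$ and $s=it$. Along our sequence it gives
$$
u(1)-1-\sum_{k=1}^{r-1}a_ks^{k/3}=\left(\eta^{-p}f'(0)+o(1)\right)t^{(p-1)/3}. \tag{27}
$$

Green's identity gives $\frac12\sigma^2f'(0)=\int_0^\infty F\Psi\,d\xi$. This is the Taylor remainder of $\Lambda(\eta)=\int_0^\infty F(\xi)F(\xi+\eta)\,d\xi$. The function $\Lambda$ is not a polynomial, since $\Lambda'(0)=-1/2$ and $\Lambda(\infty)=0$. We can therefore choose $\eta$ so that $f'(0)\ne0$.

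Suppose the error in (3) were $o(n^{-(p+2)/3})$. For $k$ not divisible by $3$, the function $\sum_nn^{-1-k/3}e^{-sn}-\Gamma(-k/3)s^{k/3}$ is analytic at zero. Summing (3) against $e^{-itn}$ would then make the left side of (27) a polynomial in $t$ plus $o(t^{(p-1)/3})$. This contradicts (27), because $(p-1)/3$ is not an integer.

## 6 Exponential behaviour

When $n/h^3$ is large, the error in (3) can exceed the leading term, so we extract the first pole exactly. Let $C_h$ be the residue of $u(x_0)$ at $-\lambda_h$. Integrating around the circle $|sh^3+\mu_1|=\varepsilon$, we have
$$
C_h=\frac1{2\pi i}\oint u(x_0)\,ds,\qquad \lambda_hC_h=-\frac1{2\pi i}\oint s\,u(x_0)\,ds.
$$
On this circle $v_k(s,h)=h^{-k}v_k(sh^3,1)$, and the error in (14) is $O(h^{1-p})$. This gives the expansions of $C_h$ and $\lambda_h$ stated after (4). For $p>3$, the double poles of the two terms of $v_2$ yield
$$
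\lambda_h=\frac{\mu_1}{h^3}-\frac{3(\delta^*-\kappa)\mu_1+\delta R_1}{h^4}+O(h^{-5}+h^{-1-p}). \tag{28}
$$

Now take $\mu_1<\gamma<\mu_2$ in (24). Its left side becomes $P_h(n)-C_he^{-\lambda_hn}$. For $n\ge h^3$ the $k$th integral on the right is $O(h^{-3-k}e^{-\gamma n/h^3})$, and the first one is a sum of residues. Hence
$$
P_h(n)=C_he^{-\lambda_hn}+\frac{V(x_0)}{h^4}\sum_{k\ge2}R_ke^{-\mu_kn/h^3}+O\!\left(h^{-4-p_*}e^{-\gamma n/h^3}\right). \tag{29}
$$
This proves (4).

To obtain (5), put $h_1=(\mu_1/\lambda_h)^{1/3}=h(1+O(h^{-p_*}))$. The main term of (5) is
$$
V(x_0)\,h_1^{-4}\sum_{k\ge1}R_ke^{-\mu_kn/h_1^3}.
$$
Its first term equals $C_he^{-\lambda_hn}(1+O(h^{-p_*}))$. For $n\ge h^3$ the others agree with the sum in (29), within the error stated there. All terms are positive, so (5) follows in this range.

For $n\le h^3$ we use (3). On $[0,1]$ the function $\Phi$ is bounded away from zero. Also $\xi\Phi'(\xi)$ is bounded there, by (25) and the bound $|h\,\partial_hW|\le C/\ell$. Replacing $h$ by $h_1$ therefore causes a relative error $O(h^{-p_*})$, which completes the proof of (5).

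For the model of [2] we have $\delta=\delta^*=\kappa=0$, and (28) becomes
$$
\lambda_h=\frac{9j_1^2}{8h^3}+O(h^{-5}),\qquad j_1\approx1.243.
$$
The bound $Ce^{-cA/h^2}$ printed in [2] therefore cannot hold with $c$ independent of $h$. The power should be $h^3$, in agreement with the crossover size found in that paper.

## 7 Discussion

The universality expected in [2] extends to the whole crossover from the power law to the exponential decay. To leading order the microscopic rules enter only through $\sigma$, $V(x_0)$ and the effective height $h_1$. The approach to this limit is slow. By (26), rapidly decaying steps that can exceed one unit give a correction of relative order $n^{-1/3}$, which makes the exponent measured at finite $n$ smaller than $4/3$. The Bernoulli walk hides this correction.

Some restriction on the periodicity is necessary. With steps $+2$ and $-1$ and no barrier, we have $d=3$, and $A$ is confined to one residue class modulo $3$. Condition (1) is slightly stronger than the finite variance assumed for the leading order in [10], and by Section 5 it determines how many terms can be obtained in general.

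We have kept the initial height fixed and the steps independent. Initial heights of order $n^{1/3}$, and the strongly correlated fronts suggested in [2], are not covered here.
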